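\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[text={5.8in,8.6in},centering]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\makeatletter
\newtheorem*{rep@theorem}{\rep@title}
\newcommand{\newreptheorem}[2]{%
\newenvironment{rep#1}[1]{\def\rep@title{#2 \ref{##1}}\begin{rep@theorem}}{\end{rep@theorem}}}
\makeatother
\newreptheorem{theorem}{Theorem}
\newreptheorem{corollary}{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
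\newcommand{\Cc}{\mathcal C}
\newcommand{\Ff}{\mathcal F}
\newcommand{\Kk}{\mathcal K}
\newcommand{\Tt}{\mathcal T}
\newcommand{\Mm}{\mathfrak M}
\newcommand{\Int}{\operatorname{Int}}

\begin{document}

\title{Bridge multisections of curves in toric surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all bridge and patch numbers with which a smooth, connected, complex curve in a toric surface $X$ can be put in bridge position with respect to the genus one multisection. Apart from trivial bounds, the Euler characteristic is the only constraint. In particular, a curve of genus $g$ has bridge number $1+\lceil 2g/b_2(X)\rceil$, and it has an efficient bridge position if and only if $b_2(X)$ divides $2g$. This answers a question of Islambouli, Karimi, Lambert-Cole, and Meier, who treated $\CP^1\times\CP^1$. For a suitable genus one multisection, the same holds in every rational surface with $b_2\leq 7$, and for rational curves whenever $b_2\leq 10$. We show that the last bound is sharp.
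\end{abstract}

\maketitle

\section{Introduction}

The trisections of Gay and Kirby~\cite{GK}, and more generally the multisections of Islambouli and Naylor~\cite{IN}, cut a smooth 4--manifold into standard sectors arranged around a central surface. Meier and Zupan showed that an embedded surface can be put in bridge position with respect to a trisection, so that it meets each sector in trivial disks, called patches~\cite{MZ17,MZ18}. The position is \emph{efficient} if each sector contains one patch.

Complex curves are a source of efficient positions whose central surface is only a torus. Lambert-Cole and Meier found such positions for all smooth curves in $\CP^2$~\cite{LM}, and Zupan described these curves by hexagonal lattice diagrams~\cite{Zup}. Islambouli, Karimi, Lambert-Cole, and Meier proved that smooth curves in $\CP^1\times\CP^1$ have efficient positions with respect to the genus one 4--section~\cite[Theorem~3.4]{IKLM}. They asked whether the same is true for curves in every rational surface~\cite[Question~1.1]{IKLM}.

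A smooth projective toric surface $X$ has a natural genus one $n$--section, with $n=b_2(X)+2$. Our main result gives the parameters of all bridge positions of all smooth curves in these surfaces. Throughout, curves are connected and isotopies are smooth.

\begin{reptheorem}{thm:main}
Let $\Cc$ be a smooth, complex curve of genus $g$ in a smooth projective toric surface $X$. Then $\Cc$ can be isotoped into $(b;c_1,\ldots,c_n)$--bridge position with respect to the toric $n$--section of $X$ if and only if
\[1\leq c_i\leq b\ \text{ for all $i$}\qquad\text{and}\qquad c_1+\cdots+c_n-(n-2)b=2-2g.\]
\end{reptheorem}

Here $b$ is the number of strands in each solid torus, and $c_i$ is the number of patches in the $i^{\text{th}}$ sector. The conditions are easily seen to be necessary, and the content of the theorem is that they suffice.

\begin{repcorollary}{coro:efficient}
The least bridge number of $\Cc$ with respect to the toric multisection is $1+\lceil 2g/b_2(X)\rceil$. The curve $\Cc$ has an efficient bridge position if and only if $b_2(X)$ divides $2g$. In particular, every smooth curve in every Hirzebruch surface has one.
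\end{repcorollary}

This contains the results on $\CP^2$ and $\CP^1\times\CP^1$ quoted above, and it gives efficient multisections of many branched covers; see Corollary~\ref{coro:covers}.

As in~\cite{IKLM}, we obtain $\Cc$ by smoothing a nodal curve. Ours is a rational Harnack curve, in the sense of Mikhalkin and Rullg{\aa}rd~\cite{Mik,MR}, with the parametrization of Kenyon and Okounkov~\cite{KO}. The moment map folds its smoothing onto a disk with $g$ holes. The main new step, in Section~\ref{sec:folded}, is to distribute the holes among the sectors so that $b-1$ long finger moves remove all $2g$ saddles at once. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:curves}. For other work on bridge multisections, see~\cite{AE} for surfaces in $S^4$, and~\cite{FW} for a weaker notion adapted to Lagrangian surfaces in toric manifolds.

A rational surface that is not toric still has genus one multisections, although none is preferred. We study this case in Section~\ref{sec:rational}.

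\begin{reptheorem}{thm:rational}
Let $\Cc$ be a smooth curve of genus $g$ in a rational surface $X$. Suppose that
\begin{enumerate}
\item $g=0$ and $b_2(X)\leq 10$, or
\item $b_2(X)\leq 7$, or
\item $(X,\Cc)$ is obtained, by blowing up points and taking proper transforms, from a pair as in (1) or (2) or from a smooth curve in a toric surface.
\end{enumerate}
Then the conclusion of Theorem~\ref{thm:main} holds for some toric multisection of $X$.
\end{reptheorem}

One might hope that no hypothesis is needed here. In Section~\ref{sec:algtop} we disprove this with a signature obstruction, which also shows that the bound in (1) is optimal.

\begin{repcorollary}{coro:coble}
Let $X$ be the blow-up of $\CP^2$ at the ten nodes of a rational nodal sextic, and let $\Cc$ be the proper transform of the sextic. Then $\Cc$ has genus zero and $b_2(X)=11$, but $\Cc$ has no efficient bridge position with respect to any toric multisection of $X$.
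\end{repcorollary}

We do not classify the efficient curves in arbitrary rational surfaces. The first case left open is the following.

\begin{question}
Does Theorem~\ref{thm:rational} hold for all smooth curves of positive genus when $8\leq b_2(X)\leq 10$?
\end{question}

\section{Toric multisections and bridge position}
\label{sec:multi}

In this section we fix terminology, following~\cite{IKLM}, and define the surfaces to which our construction applies. Corners are smoothed without comment.

A \emph{toric $n$--section} $\Mm$ of a closed, oriented 4--manifold $X$, with $n\geq3$, is a decomposition of $X$ into 4--balls $Z_i$, $i\in\Z_n$, arranged cyclically around a torus $\Sigma$, such that each $H_i=Z_{i-1}\cap Z_i$ is a solid torus bounded by $\Sigma$. Then $X$ is simply-connected and $b_2(X)=n-2$.

Suppose that $X$ is a smooth projective toric surface, with moment map $\pi\colon X\to\Delta$ onto an $n$--gon. A \emph{star} consists of $n$ arcs that start at an interior point of $\Delta$, are otherwise disjoint, and end transversely in the interiors of the $n$ edges. The preimages of the complementary regions form \emph{the toric $n$--section of $X$}~\cite[Section~5]{IKLM}. It is well-defined up to isotopy, since any two stars are isotopic and isotopies of $\Delta$ lift to $X$. We write $D_i$ for the sphere over the $i^{\text{th}}$ edge.

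\begin{definition}
A surface $\Kk\subset X$ is in \emph{$(b;c_1,\ldots,c_n)$--bridge position} if it is transverse to $\Sigma$ and to the $H_i$, each $\Tt_i=\Kk\cap H_i$ is a trivial tangle of $b\geq1$ arcs, and each $\Kk\cap Z_i$ is a trivial tangle of $c_i$ disks. Here \emph{trivial} means boundary-parallel. The position is \emph{efficient} if every $c_i$ equals $1$.
\end{definition}

The boundary of each patch in $Z_i$ contains a strand of $\Tt_i$. Moreover, a bridge position divides $\Kk$ into $2b$ vertices, $nb$ edges, and $\sum c_i$ faces. So if $\Kk$ is connected and orientable of genus $g$, then
\begin{equation}\label{eq:admissible}
1\leq c_i\leq b\qquad\text{and}\qquad \sum_i c_i-(n-2)b=2-2g.
\end{equation}

\begin{remark}\label{rmk:sweep}
We recognize trivial tangles by the following standard consequence of isotopy extension and the Morse lemma. If $W_t$ is a smooth family of 4--balls whose boundaries are transverse to $\Kk$, then the pairs $(W_t,\Kk\cap W_t)$ are all diffeomorphic. A \emph{birth} is a point near which $W_t=\{\rho\leq t\}$, for a submersion $\rho$ whose restriction to $\Kk$ has a nondegenerate minimum there. Passing a birth adds a small boundary-parallel disk, split from the rest, so a trivial disk-tangle stays trivial and gains one patch. The same holds for arcs in a family of solid tori. In our applications, the moving part of $\partial W_t$ is the preimage of a planar arc. Its corners lie at regular values of the projection of $\Kk$, so they can be rounded freely.
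\end{remark}

\begin{definition}\label{def:folded}
Let $N=B\times\Sigma$ be a tubular neighborhood of $\Sigma$, where $B$ is the unit disk and $H_i\cap N=e_i\times\Sigma$ for a radius $e_i$. Let $Z_i^\circ$ and $H_i^\circ$ be the closures of $Z_i\setminus N$ and $H_i\setminus N$. A surface $\Kk$ is \emph{folded with $g$ holes} if the following hold for some such $N$.
\begin{enumerate}
\item $\Kk$ meets each $H_i^\circ$ transversely in one trivial arc, and meets each $Z_i^\circ$ in one trivial disk.
\item There are $g$ disjoint disks $G\subset\Int(B)$ such that the projection $f\colon\Kk\cap N\to B$ is a smooth two-sheeted covering over the complement of their interiors. Over each $G$, the surface is
\[\left\{\left(x,\,y=\pm\sqrt{q(x)}\,\nu(x)\right): q(x)\geq0\right\}.\]
Here $y$ identifies an open disk in $\Sigma$ with $\C$, the function $q\colon G\to\R$ has $0$ as a regular value, the \emph{hole} $\{q\leq0\}$ is a disk in $\Int(G)$, and $\nu\colon\{q\geq0\}\to S^1\subset\C$ is smooth.
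\end{enumerate}
\end{definition}

Note that the only critical points of $f$ are folds over the boundaries of the holes.

\section{Bridge position for folded surfaces}
\label{sec:folded}

Fix a surface $\Kk$ that is folded with $g$ holes, and parameters satisfying~\eqref{eq:admissible}. In this section we isotope $\Kk$ into bridge position with these parameters. First we arrange the holes along $b-1$ concentric arcs in $B$. Next we construct disjoint walls, along which lifts of these arcs can be pushed across $\Sigma$. Finally, we show that after these finger moves each sector is swept out with only births.

Put $m=b-1$ and $m_i=b-c_i$, so that~\eqref{eq:admissible} reads
\[0\leq m_i\leq m,\qquad \sum_i m_i=2m+2g.\]
If $m=0$, then $g=0$ and $\Kk$ is already in the required position, so assume $m\geq1$. We use polar coordinates $(r,\theta)$ on $B$. The \emph{wedge} $B_i$ runs counterclockwise from $e_i$ to $e_{i+1}$, and its \emph{midline} is the bisecting radius $\theta=\theta_i$.

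\subsection{Arranging the holes}

\begin{lemma}\label{lem:rows}
There are subsets $S_1,\ldots,S_m\subset\Z_n$, each with at least two elements, such that each $i$ lies in exactly $m_i$ of them and all those of odd size are equal.
\end{lemma}

\begin{proof}
List the elements of $\Z_n$ in order, repeating $i$ exactly $m_i$ times, and deal the list cyclically to $m$ sets. No set receives an element twice, since $m_i\leq m$. Each receives at least two, since $\sum m_i\geq 2m$. If two sets of odd size differ, transfer an element that lies in only one of them to the other. Both sizes become even and remain at least two. Repeat this as long as possible.
\end{proof}

We call the $S_j$ \emph{rows}. The number of odd rows is even, and we order the rows so that the odd ones form consecutive pairs. For each such pair, \emph{mark} one element, the same in both rows. List the unmarked elements $i_1,\ldots,i_{2k}$ of $S_j$ in cyclic order, starting after the marked element if there is one. The cyclic intervals
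\[[i_1,i_2],\ [i_3,i_4],\ \ldots,\ [i_{2k-1},i_{2k}]\]
are disjoint and miss the marked element. The first is called the \emph{gap} of the row.

Choose radii $1>r_1>\cdots>r_{m+1}>0$, let $O_j$ be the circle $r=r_j$, and put $h_j=r_j-r$. For $j\le m$, let $I_j\subset O_j$ be an arc that starts inside $B_{i_2}$, after its midline, and runs counterclockwise to a point inside $B_{i_1}$, before its midline. Thus $I_j$ crosses every wedge whose index is outside the gap.

We now specify some disks in $B$. Each is smooth and convex in the coordinates $(\theta,h_j)$. We regard $h_j$ as height, so that the top of a disk faces the center of $B$.
\begin{itemize}
\item Each interval $[i,i']$ of row $j$, other than the gap, has a \emph{long} disk. It lies in the interior of $B_i\cup\cdots\cup B_{i'}$ and in $\{r_{j+1}<r\leq r_j\}$. Its bottom is a segment of $O_j$ whose interior meets the midlines of all these wedges. Its top is a horizontal segment that starts inside $B_i$, after the midline, and ends inside $B_{i'}$, before the midline.
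\item Each pair $j,j+1$ of odd rows, with marked element $i$, has a \emph{tall} disk. It lies in the interior of $B_i$, between $O_j$ and $O_{j+1}$. Its bottom is a segment of $O_j$ whose interior meets the midline. Its top is a single point of $O_{j+1}$, near which its boundary is $h_{j+1}=-(\theta-\theta_i)^2$.
\end{itemize}
In both cases we require that, near the bottom segment, the boundary be the graph of the square of a smooth function of $\theta$. For instance, it may leave the segment as $e^{-1/t}$ leaves $0$.

The number of these disks is $\frac12\sum_j|S_j|-m=g$. They lie in the interiors of disjoint polar rectangles, which we call \emph{boxes}. We choose each box so that it meets only the wedges and circles that its disk meets. It then meets $O_j$ only in the interior of $I_j$.

After an isotopy of $B$ that is fixed near $\partial B$, we may assume that the holes of $\Kk$ are these disks, and that each $G$ contains the corresponding box in its interior. We may also interpolate from $q$ to any other defining function of the hole, and homotope $\nu$, keeping both fixed near $\partial G$. These changes are isotopies of $\Kk$. So we can arrange that, in a box and near a circle $O_j$ meeting it, $\nu=1$ and $\Kk$ is given by
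\begin{equation}\label{eq:real}
y\in\R,\qquad
h_j=\begin{cases} y_j(\theta)^2-y^2&\text{if $O_j$ contains the bottom of the hole,}\\ y^2-y_j(\theta)^2&\text{if $O_j$ contains the top of the hole.}\end{cases}
\end{equation}
Here $y_j$ is smooth and real, and vanishes exactly where $O_j$ touches the hole. In the second case $y_j=\pm(\theta-\theta_i)$ near the point of contact.

Let $I_j^+\subset O_j$ extend $I_j$ slightly at both ends. Lift it to a smooth arc $\lambda_j\subset\Kk$ by following a sheet outside the boxes, and one of the curves $y=\pm y_j(\theta)$ in each box. Changing the signs of the $y_j$ if necessary, we assume that $\lambda_j$ is $y=y_j(\theta)$ in each box.

\subsection{Walls}

\begin{lemma}\label{lem:walls}
There are smooth maps $\omega_1,\ldots,\omega_m\colon B\to\Sigma$ with disjoint graphs, such that the graph of $\omega_j$ meets $\Kk$ exactly in $\lambda_j$, and the tangent planes of these two surfaces meet in a line at each point of $\lambda_j$.
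\end{lemma}

\begin{proof}
Over a box, put $y_j=0$ for each circle $O_j$ that misses the box, and define
\[\omega_j=y_j(\theta)+\sqrt{-1}\,Mh_j\qquad(1\leq j\leq m),\]
where $M$ is large. The graphs are disjoint, since the imaginary parts differ by nonzero constants. Near $O_j$ the coordinate $y$ is real on $\Kk$, by~\eqref{eq:real}, so there the graph of $\omega_j$ meets $\Kk$ as required. Elsewhere in the box $M|h_j|>\sqrt{\max q}$, so the graph misses $\Kk$.

Over the rest of $I_j^+$, the surface consists of two sheets, one of which contains $\lambda_j$. Near the endpoints of $I_j^+$, let $\omega_j$ differ from that sheet by $h_j+\sqrt{-1}\,k(\theta)$ in a local coordinate on $\Sigma$, where $k\geq0$ is smooth and vanishes exactly on $I_j^+$. At each point of $I_j^+$ outside the boxes we must set $\omega_j=\lambda_j$, and then choose
\begin{itemize}
\item a nonzero radial derivative for the difference between $\omega_j$ and the sheet, and
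\item distinct values, off the two sheets, for the other $m-1$ maps.
\end{itemize}
These choices form a bundle with connected fiber, so we can interpolate between those already made. They extend to maps with the required properties on a thin polar rectangle around $I_j^+$.

Let $R$ be the union of the boxes and these rectangles. Each component of $R$ is a disk, because only the box of a tall hole joins two rectangles, and each row has at most one tall hole. Over the closure of $B\setminus R$, the $m$--tuples of distinct points of $\Sigma$ that avoid $\Kk$ form a locally trivial bundle with connected fiber. We have a section near $\partial R$. The closure of $B\setminus R$ deformation retracts to the union of $\partial R$ and finitely many arcs, so the section extends.
\end{proof}

\subsection{The finger moves}

For each $j$, choose a smooth embedded arc $J_j$ with the same endpoints as $I_j$, as follows. It leaves the initial point of $I_j$, in $B_{i_2}$, counterclockwise and tangent to $I_j$ to infinite order. With $dr<0$, it turns around, crosses the midline of $B_{i_2}$, and continues clockwise until it merges with $O_{m+1}$, still inside $B_{i_2}$. It then follows $O_{m+1}$ clockwise to $B_{i_1}$, and climbs to the other endpoint of $I_j$ in the mirror-image way.

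The arcs $I_j$ and $J_j$ bound a disk $L_j$ with two cusps, which contains the center of $B$. Extend the coordinates $(\theta,h_j)$ from a neighborhood of $I_j$ to coordinates $(s,h)$ on a neighborhood of $L_j$, in such a way that
\[L_j=\{s\in I_j,\ 0\leq h\leq\kappa(s)\}.\]
Here $\kappa\geq0$ is smooth, is positive exactly on the interior of $I_j$, and equals $1$ near every midline and every radius $e_i$ that $I_j$ crosses.

Over a small compact neighborhood of $L_j$, take a thin tubular neighborhood of the graph of $\omega_j$. It has coordinates $(s,h,\zeta)$, where $\zeta\in\R^2$ is a fiber coordinate that vanishes on the graph. By Lemma~\ref{lem:walls}, we can take these $m$ tubes to be disjoint, with the $j^{\text{th}}$ meeting $\Kk$ only in a thin strip around $\lambda_j$. Give this strip coordinates $(s,v)$, with $\lambda_j=\{v=0\}$. We take $v=y-y_j(\theta)$ in the boxes, and $v=\pm h$ near the midlines and radii $e_i$ that $I_j$ crosses outside the boxes. The strip has the form
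\[(s,v)\longmapsto\big(s,\ h(s,v),\ \zeta(s,v)\big),\qquad h(s,0)=0,\quad \zeta(s,0)=0.\]
The condition on tangent planes says that $\partial_v\zeta(s,0)\neq0$. Hence, for a thin enough tube, the map $(s,v)\mapsto(s,\zeta(s,v))$ is already an embedding of the strip.

Fix a smooth even function $\varphi$, supported in $[-1,1]$, with $\varphi(0)=1$, $\varphi''(0)<0$, $\varphi'<0$ on $(0,1)$, and $\varphi''>0$ on $(\frac12,1)$. For small $\delta>0$, consider
\[(s,v)\longmapsto\big(s,\ h(s,v)+t\,\kappa(s)\varphi(v/\delta),\ \zeta(s,v)\big),\qquad 0\leq t\leq1.\]
These maps are embeddings, since $s$ and $\zeta$ are unchanged. They stay in the tube and move only points of $U_j=\{s\in I_j,\ |v|\leq\delta\}$. Applying them for all $j$ therefore gives an isotopy from $\Kk$ to a surface $\Kk'$. Let $f'\colon\Kk'\cap N\to B$ be its projection.

In the coordinates $(s,w)=(s,v/\delta)\in I_j\times[-1,1]$ on $U_j$, the map $f'$ converges smoothly, as $\delta\to0$, to
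\begin{equation}\label{eq:limit}
f_0(s,w)=\big(s,\ \kappa(s)\varphi(w)\big).
\end{equation}
The critical points of $f_0$ are the points with $w\in\{0,\pm1\}$ or $s\in\partial I_j$. At a critical point, the image of $df_0$ is the tangent line of $J_j$ if $w=0$, and is the tangent line of $I_j$ otherwise. Over $\Int(L_j)$, the map $f_0$ is a two-sheeted covering. Thus, for small $\delta$, the surface $\Kk'$ consists of $2+2m=2b$ disjoint sheets over the disk $r\leq r_{m+1}/2$.

\subsection{Counting the patches}

On the open angular interval of each wedge $B_i$, choose a strictly convex smooth function $\psi(\theta)$ that equals $(\theta-\theta_i)^2$ near $\theta_i$ and tends to $\infty$ at both ends. For $0<\epsilon<1$, put
\[\rho=-r+\epsilon\psi(\theta).\]
Let $\Ff$ be the line field on $B\setminus\{0\}$ tangent to the level curves of $\rho$ and to the radii $e_i$. It is continuous, because $|\psi'|\to\infty$ at the $e_i$. The circles $O_j$ are tangent to $\Ff$ exactly on the midlines.

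\begin{lemma}\label{lem:epsilon}
For small $\epsilon$, the arcs $J_j$ and the boundaries of the holes are tangent to $\Ff$ exactly at the following points.
\begin{enumerate}
\item The points where $J_j$ crosses the midline of a wedge that $I_j$ misses.
\item The points where a midline meets the bottom of a hole or the top of a tall hole.
\item The points where a midline meets the top segment of a long hole.
\end{enumerate}
\end{lemma}

\begin{proof}
Follow $J_j$ through $B_{i_2}$ from its initial point, and write $d\rho=-dr+\epsilon\psi'\,d\theta$. Near the initial point, and again after the midline, the first term is nonnegative and the second is positive. On the compact part in between, the first term is positive, so $d\rho>0$ for small $\epsilon$. The wedge $B_{i_1}$ is symmetric, and elsewhere $J_j$ lies on $O_{m+1}$.

The boundaries of the holes cross the $e_i$ transversely. Inside $B_i$, a tangency is a point where the slope $dh_j/d\theta$ equals $-\epsilon\psi'$. On the lower boundary of a hole, the slope is zero or has the sign of $\psi'$, so there is a tangency exactly on the midline. On the upper boundary of a tall hole, the absolute value of the slope is at least a positive constant times $|\theta-\theta_i|$, so the same holds for small $\epsilon$. Finally, consider the upper boundary of a long hole in its first wedge. The slope is bounded below by a positive constant up to the midline, and is nonnegative after it. So there is no tangency for small $\epsilon$. The last wedge is symmetric, and in the wedges between them the upper boundary is horizontal.
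\end{proof}

Fix such an $\epsilon$. A \emph{tangency of $f'$} is a point at which $f'$ is not transverse to $\Ff$. Over the interior of a wedge, this is a critical point of $\rho\circ f'$. The points in Lemma~\ref{lem:epsilon}(2) give saddles of $\rho\circ f$, and the next lemma shows that the finger moves have removed them.

\begin{lemma}\label{lem:births}
For small $\delta$, the map $f'$ is transverse to every $e_i$. Over $\Int(B_i)$, the function $\rho\circ f'$ has exactly $m-m_i$ critical points, and all are nondegenerate minima.
\end{lemma}

\begin{proof}
Outside the $U_j$ we have $f'=f$. The points in Lemma~\ref{lem:epsilon}(2) lift to the arcs $\lambda_j$, so the tangencies outside the $U_j$ are those over the points in Lemma~\ref{lem:epsilon}(3). Near such a point, the surface folds onto the side of the top segment where $r$ is smaller. Hence $\rho\circ f$ has a nondegenerate minimum.

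As $\delta\to0$, tangencies of $f'$ in $U_j$ can accumulate only at tangencies of the map $f_0$ of~\eqref{eq:limit}. These are of two kinds.

The first kind consists of the points $(s,0)$ over the points in Lemma~\ref{lem:epsilon}(1). At such a point $\rho|_{J_j}$ has a nondegenerate minimum. Also $\partial_h\rho<0$, because $\partial_h$ points out of $L_j$, toward larger $r$. Since $\varphi$ is even and $\varphi''(0)<0$, the function $\rho\circ f_0$ has a nondegenerate minimum. So $\rho\circ f'$ has exactly one critical point nearby, which is also a nondegenerate minimum.

The second kind consists of the points $(s,\pm1)$ for which $s$ lies on a midline crossed by $I_j$. Near them, $f'$ takes values close to $I_j$, where $(s,h)=(\theta,h_j)$. Translate $s$ so that the midline is $s=0$. Up to a constant,
\[\rho\circ f'=h(s,v)+\varphi(v/\delta)+\epsilon s^2,\]
and we need only consider $v\neq0$. By~\eqref{eq:real} there are three cases.

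\emph{(a) The midline meets $I_j$ away from the holes.} Then $h=\pm v$. The critical point equations are $s=0$ and $\varphi'(w)=\mp\delta$. They have exactly one solution with $|w|$ near $1$, and it is a nondegenerate minimum, since $\varphi''>0$ there.

\emph{(b) The midline meets $I_j$ on the bottom of a hole.} Then $h=-v^2$. The $v$--derivative $-2v+\delta^{-1}\varphi'(v/\delta)$ has the sign of $-v$, so there is no critical point.

\emph{(c) The midline meets $I_j$ at the top of a tall hole.} Then $h=v^2\pm2sv$. The $s$--derivative vanishes only when $s=\mp v/\epsilon$, and there the $v$--derivative is
\[2(1-\epsilon^{-1})v+\delta^{-1}\varphi'(v/\delta).\]
This has the sign of $-v$, since $\epsilon<1$. Again there is no critical point.

We have now found all tangencies, and none lies over an $e_i$. To count them, assign to row $j$ those in $U_j$ and those on the tops of its long holes. If $i\in S_j$, then $B_i$ contains an endpoint of $I_j$, an end of a long hole of row $j$, or the tall hole of row $j$. In each case the row contributes nothing over $B_i$. If $i\notin S_j$, then exactly one of the following holds: $I_j$ misses $B_i$; a long hole of row $j$ passes through $B_i$; or we are in case~(a). In each case the row contributes one minimum. There are $m-m_i$ rows with $i\notin S_j$.
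\end{proof}

\begin{theorem}\label{thm:folded}
If $\Kk$ is folded with $g$ holes with respect to a toric $n$--section, then $\Kk$ can be isotoped into $(b;c_1,\ldots,c_n)$--bridge position whenever~\eqref{eq:admissible} holds.
\end{theorem}

\begin{proof}
We show that $\Kk'$ is in this position. It agrees with $\Kk$ outside $N$, it meets $\Sigma$ transversely in $2b$ points, and it is transverse to the $H_i$ by Lemma~\ref{lem:births}.

Enlarge $H_i^\circ$ to $H_i$ by sweeping inward along $e_i$. The critical points of $-r$ on $\Kk'\cap(e_i\times\Sigma)$ are the critical points of $f'$ over $e_i$. Outside the $U_j$, they lie over tops of long holes and are births. In $U_j$, they lie near critical points of $f_0$ over $e_i$. If $e_i$ crosses $J_j$, then $f_0$ folds there onto the side where $r$ is smaller, which gives one birth. If $e_i$ crosses $I_j$, then near $w=\pm1$ the function $-r$ is, up to a constant, either $\pm v+\varphi(v/\delta)$ or $-v^2+\varphi(v/\delta)$. As in cases (a) and (b) above, this gives one birth or no critical point. By Remark~\ref{rmk:sweep}, $\Kk'\cap H_i$ is a trivial tangle, necessarily with $b$ strands.

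Next, enlarge $Z_i^\circ$ through the balls
\[Z_i^\circ\cup\Big(\big(B_i\cap\{\rho\leq t,\ r\geq r_{m+1}/2\}\big)\times\Sigma\Big).\]
By Lemma~\ref{lem:births}, the only failures of transversality are $m-m_i$ births. For large $t$, the level curves of $\rho$ are $C^1$--close to $e_i$ and $e_{i+1}$. Since $f'$ is transverse to these radii and is a covering over $r\leq r_{m+1}/2$, the ball can then be enlarged to $Z_i$ with no further tangency. So $\Kk'\cap Z_i$ is a trivial disk-tangle with $1+m-m_i=c_i$ patches.
\end{proof}

\section{Curves in toric surfaces}
\label{sec:curves}

Let $\Cc$ be a smooth curve of genus $g$ in a smooth projective toric surface $X$. In this section we show that $\Cc$ is isotopic to a folded surface, and we deduce the main theorem. See~\cite{Ful} for the toric geometry that we use.

Say that an immersion $F\colon S^2\to X$ \emph{lies flat} if
\begin{itemize}
\item $\pi\circ F$ has a fold along the equator and no other critical points,
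\item $\pi\circ F$ maps both closed hemispheres homeomorphically onto the same smooth disk $A\subset\Delta$, and
\item $A$ meets $\partial\Delta$ in finitely many points, none of which is a vertex.
\end{itemize}

\subsection{Rational Harnack curves}

Let $\alpha_1,\ldots,\alpha_n\in\Z^2$ be the primitive generators of the rays of the fan, and put $l_i=\Cc\cdot D_i$. Then $\sum l_i\alpha_i=0$. In this subsection, assume that all $l_i\geq0$ and that the $\alpha_i$ with $l_i>0$ span $\R^2$. List the $\alpha_i$ in cyclic order, each $l_i$ times, as $u_1,\ldots,u_d$. Choose real numbers $a_1<\cdots<a_d$, and define
\[F(t)=\prod_{k=1}^d(t-a_k)^{u_k}\in(\C^*)^2,\]
where $z^{(p,q)}=(z^p,z^q)$. This extends to a holomorphic map $F\colon\CP^1\to X$. If $u_k=\alpha_i$, then $F$ crosses $D_i$ transversely at $a_k$, away from the fixed points. It meets the $D_i$ nowhere else, so it represents the class $[\Cc]$.

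This is the parametrization of a rational Harnack curve from~\cite{KO}, extended to toric surfaces in~\cite{CL}; see also~\cite{Ola}. The next lemma is a form of the known two-to-one property of Harnack curves~\cite{Mik,MR}. We include a proof because we need the behavior along the boundary.

\begin{lemma}\label{lem:harnack}
The map $F$ is an immersion that lies flat, with equator $\RP^1$. Over $\Int(A)$, in the angular coordinates of $(\C^*)^2$, its image is the union of the graphs of $Y$ and $-Y$, where $Y\colon\Int(A)\to(\R/2\pi\Z)^2$ is a local diffeomorphism.
\end{lemma}

\begin{proof}
Write $\log F=x+\sqrt{-1}\,y$, and regard $x\in\R^2$ as a coordinate on $\Int(\Delta)$. For $0\neq\xi\in\R^2$, consider the form
\[\eta_\xi=d\langle\xi,\log F\rangle=\sum_k\frac{\langle\xi,u_k\rangle}{t-a_k}\,dt.\]
It is regular at $\infty$. If it has $e$ poles, then it has $e-2$ zeros. Its nonzero residues change sign exactly twice in cyclic order. So $e-2$ of the arcs of $\RP^1$ between consecutive poles have residues of the same sign at their ends, and $\langle\xi,x\rangle$ has a critical point on each of them. Hence all zeros of $\eta_\xi$ are real and simple, and none lies on the other two arcs.

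It follows that $x$ and $y$ are local diffeomorphisms on the open upper half-plane $\mathbb H$. The points $p_k=\sum_{l>k}u_l$ lie in order on the boundary of a convex polygon $Q$, and include its vertices. Take $\arg(t-a_k)\in(0,\pi)$. Then $y(t)/\pi$ is the convex combination of the $p_k$ whose weights are the harmonic measures of the arcs $(a_k,a_{k+1})\subset\RP^1$ seen from $t$. As $t$ tends to a point of $\RP^1$, all but at most two consecutive weights tend to zero. So $y/\pi\colon\mathbb H\to\Int(Q)$ is proper, and is therefore a diffeomorphism.

Regard $x$ as a function of $y$, with derivative $J$. Its graph is a complex curve, so $J^2=-1$ and $J$ has no real eigenvector. For $y\neq y'$, integration along the segment between them gives
\[\det(y'-y,\ x'-x)=\int_0^1\det\big(y'-y,\ J(y'-y)\big)\neq0.\]
Thus $x$ is injective on $\mathbb H$. Since $F(\bar t)=\overline{F(t)}$, the two half-planes give the graphs of $\pm Y$, where $Y=y\circ x^{-1}$.

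Now let $t_0\in\RP^1$ be different from all $a_k$. The $\eta_\xi$ do not all vanish at $t_0$, since otherwise one would have a double zero. So, after a real linear change of coordinates and a translation, we have $\log F=(\tau,\tau^2+O(\tau^3))$, where $\tau=\tau_1+\sqrt{-1}\,\tau_2$ is a local coordinate that is real on $\RP^1$. Then $x=(\tau_1,\tau_1^2-\tau_2^2+\cdots)$ is even in $\tau_2$, and is a fold. Locally, the image of $\mathbb H$ is the region strictly below the graph of a strictly convex function. It therefore contains a closed half-disk centered at $x(t_0)$, with the center removed. Any two such sets with the same center intersect. Hence injectivity on $\mathbb H$ implies that $x(t_0)$ has no other preimage in the closed half-plane.

Finally, let $u_k=\alpha_i$. Choose monomial coordinates $(z_1,z_2)$ with $D_i=\{z_1=0\}$, so that $(|z_1|^2,\log|z_2|)$ are smooth coordinates on $\Delta$ along the open edge. The character $z_2$ corresponds to a vector $\xi$ with $\langle\xi,\alpha_i\rangle=0$. All $a_l$ with $u_l=\alpha_i$ lie on one of the two arcs on which $\eta_\xi$ has no zero. So these points have distinct images in $\Delta$. Moreover, $\tau=\log(z_2/z_2(a_k))$ is a local coordinate at $a_k$, in which $\pi\circ F$ is $(|\tau|^2\cdot(\text{positive}),\tau_1)$ up to translation. This is again a fold.

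Since $F$ is holomorphic and $\pi\circ F$ has positive rank everywhere, $F$ is an immersion.
\end{proof}

\subsection{Folding the curve}

\begin{lemma}\label{lem:outer}
Suppose that $F$ lies flat over $A$, and that all of its double points lie over the interior of a disk $B\subset\Int(A)$. Then, for a suitable star, the image of $F$ satisfies Definition~\ref{def:folded}(1) with $N=\pi^{-1}(B)$.
\end{lemma}

\begin{proof}
Foliate the annulus $\Delta\setminus\Int(B)$ by arcs that run from $\partial B$ to $\partial\Delta$, are transverse to the edges, and cross $\partial A$ once, transversely. Choose one leaf ending in the interior of each edge, outside $A$, and extend these leaves by radii of $B$ to form a star. Over each chosen leaf, the surface is an arc with a single birth, so it is trivial.

The ball $Z_i^\circ$ lies over the region between two consecutive chosen leaves. Slide these through the foliation toward the leaf that ends at the vertex between them. The map $\pi\circ F$ is transverse to every leaf, including those ending on $A\cap\partial\Delta$, so the pair over the region does not change. The region becomes a thin neighborhood of the leaf that ends at the vertex. Starting from the vertex, which is outside $A$, we can sweep it out by short arcs with exactly one tangency to $\partial A$, a birth. By Remark~\ref{rmk:sweep}, the surface meets $Z_i^\circ$ in one trivial disk.
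\end{proof}

\begin{proposition}\label{prop:toricfolded}
The curve $\Cc$ is isotopic to a surface that is folded with $g$ holes with respect to the toric multisection of $X$.
\end{proposition}

\begin{proof}
Suppose first that $\Cc^2\geq0$, so that all $l_i\geq0$, and that the $\alpha_i$ with $l_i>0$ span $\R^2$. By Lemma~\ref{lem:harnack}, the only singularities of $\Cc_0=F(\CP^1)$ are transverse double points, over the points where $2Y=0$. The curve $\Cc_0$ belongs to the linear system $|\Cc|$, which is base-point free because it is nef and $X$ is toric. A general member near $\Cc_0$ is its oriented smoothing, and all smooth members are isotopic. So $\Cc$ is isotopic to the oriented smoothing of $\Cc_0$, and in particular there are $g$ nodes.

Near a node, center the angular coordinate $y\in\C$ at the node, and use the centered value of $Y$ as a coordinate $x\in\C$ on $\Delta$. The branches are then $y=\pm x$, and they project to $\Delta$ with opposite orientations. So the oriented smoothing is modeled on
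\[(x+y)\overline{(x-y)}=\epsilon,\qquad\text{that is,}\qquad y=\pm\sqrt{|x|^2-\epsilon}\ \frac{x}{|x|},\]
with $\epsilon>0$ cut off to zero away from the node. This is the form in Definition~\ref{def:folded}(2). Lemma~\ref{lem:outer}, applied to a disk $B$ containing all these modifications, completes this case.

In the remaining cases $g=0$. By Lemma~\ref{lem:outer}, it suffices to find an embedded sphere that is isotopic to $\Cc$ and lies flat.

Suppose that $\Cc^2\geq0$ and that the $\alpha_i$ with $l_i>0$ do not span. They are then two opposite vectors, and $\Cc$ is a smooth fiber of the corresponding toric ruling. Over $\C^*$, this ruling is $\CP^1\times\C^*$, with coordinates $(t,z)$ and orbit map $\big(|t|^2/(1+|t|^2),\,\log|z|\big)$. The graph $\log z=\operatorname{Re}(t)/(1+|t|^2)$ is isotopic to $\Cc$. On it, the orbit map is an orthogonal projection of a round sphere, so it lies flat.

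Finally, suppose that $\Cc^2=-k<0$, so that $\Cc=D_i$ for some $i$. Apply Lemma~\ref{lem:harnack} to the invariant section of square $k$ in the Hirzebruch surface $\mathbb F_k$. The resulting sphere meets each fiber once and misses the negative section, so it is a section of $\mathcal O(k)$. After rescaling, it lies in a small invariant disk-bundle. Fiberwise conjugation identifies this disk-bundle with an invariant tubular neighborhood of $D_i$, equivariantly up to an automorphism of the torus. The image of the section is isotopic to $D_i$ and lies flat.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\Cc$ be a smooth, complex curve of genus $g$ in a smooth projective toric surface $X$. Then $\Cc$ can be isotoped into $(b;c_1,\ldots,c_n)$--bridge position with respect to the toric $n$--section of $X$ if and only if
\[1\leq c_i\leq b\ \text{ for all $i$}\qquad\text{and}\qquad c_1+\cdots+c_n-(n-2)b=2-2g.\]
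\end{theorem}

\begin{proof}
Necessity is~\eqref{eq:admissible}. Sufficiency follows from Proposition~\ref{prop:toricfolded} and Theorem~\ref{thm:folded}.
\end{proof}

\begin{corollary}\label{coro:efficient}
The least bridge number of $\Cc$ with respect to the toric multisection is $1+\lceil 2g/b_2(X)\rceil$. The curve $\Cc$ has an efficient bridge position if and only if $b_2(X)$ divides $2g$. In particular, every smooth curve in every Hirzebruch surface has one.
\end{corollary}

\begin{proof}
The equation in Theorem~\ref{thm:main} says that $\sum(c_i-1)=(n-2)(b-1)-2g$. The right-hand side is at most $n(b-1)$, so suitable $c_i$ exist exactly when it is nonnegative. They all equal $1$ exactly when it vanishes. Recall that $n-2=b_2(X)$, which is $2$ for a Hirzebruch surface.
\end{proof}

\subsection{Branched covers}

By~\cite[Corollary~4.3]{IKLM}, an efficient $b$--bridge position with respect to a toric $n$--section lifts to an $n$--section of the $k$--fold cyclic branched cover. The lift has genus $k+(k-1)(b-1)$, and it is efficient, meaning that its sectors are 4--balls. This gives the following.

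\begin{corollary}\label{coro:covers}
Let $\Cc$ and $X$ be as in Theorem~\ref{thm:main}. If $k$ divides $[\Cc]$ and $n-2$ divides $2g$, then the $k$--fold cyclic cover of $X$ branched along $\Cc$ has an efficient $n$--section of genus
\[k+\frac{2g(k-1)}{n-2}.\]
\end{corollary}

\section{Curves in other rational surfaces}
\label{sec:rational}

Call a pair $(X,\Kk)$ \emph{foldable} if $\Kk$ is folded with respect to some toric multisection of $X$. This depends only on the diffeomorphism type of the pair. In this section we extend Proposition~\ref{prop:toricfolded} by blowing up and by deformation.

\subsection{Blowing up}

The next lemma adapts the proper transform construction of~\cite[Section~5.2]{IKLM}. It uses the fact that a 1--bridge splitting of the unknot with respect to a Heegaard torus of $S^3$ is standard, that is, it is the stabilization of the genus zero 1--bridge splitting~\cite{HS}.

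\begin{lemma}\label{lem:blowup}
Let $\Cc$ be a smooth curve in $X$, and let $\widetilde\Cc\subset\widetilde X$ be its proper transform under the blow-up of any point. If $(X,\Cc)$ is foldable, then so is $(\widetilde X,\widetilde\Cc)$.
\end{lemma}

\begin{proof}
We have $(\widetilde X,\widetilde\Cc)\cong(X,\Cc)\#(\overline{\CP}^2,S)$, where $S$ is a line if the point lies on $\Cc$ and is an unknotted sphere otherwise. The orientation of $S$ is immaterial, since an orientation-preserving diffeomorphism of $\overline{\CP}^2$ reverses it. In both cases $S$ has a 1--bridge position with respect to the toric trisection. For the line this is Theorem~\ref{thm:main}. For the unknotted sphere, take a small round sphere in $B\times(\text{arc})$ centered on $\Sigma$.

Remove from $\overline{\CP}^2$ one sector together with a thin tubular neighborhood of the central torus. What is removed is a ball meeting $S$ in a trivial disk. What remains is a union $W$ of two truncated sectors. Both $\partial W$ and $\partial Z_1^\circ\subset X$ consist of two solid tori joined by $(\text{arc})\times T^2$. Each contains an unknot that meets the solid tori in trivial arcs and crosses the middle piece in two monotone strands.

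By~\cite{HS}, there is a diffeomorphism $\partial W\to\partial Z_1^\circ$ that matches the knots, the solid tori, and the torus fibers of the middle pieces. We can take it to preserve orientation, since the standard splitting has a reflection symmetry. Use it to replace $Z_1^\circ$ by $W$, and add to $B$ a radius ending at the torus along which the solid torus inside $W$ is attached. The result is the connected sum of pairs, with a toric $(n+1)$--section. Nothing has changed in $N$, and Definition~\ref{def:folded}(1) holds for the new pieces.
\end{proof}

\subsection{Surfaces with small second Betti number}

We write $K$ for the canonical class of a rational surface $X$. Recall that $K^2=10-b_2(X)$, that $h^0(-K)\geq K^2+1$ by Riemann--Roch, and that $X$ is toric if $b_2(X)\leq2$.

\begin{proposition}\label{prop:genuszero}
If $\Cc$ is a smooth rational curve in a rational surface $X$ with $b_2(X)\leq10$, then $(X,\Cc)$ is foldable.
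\end{proposition}

\begin{proof}
We use induction on $b_2(X)$, and may assume $b_2(X)\geq3$. If $\Cc^2=-1$, then contracting $\Cc$ gives a rational surface, which is diffeomorphic to a toric one. So $(X,\Cc)$ is diffeomorphic to a toric blow-up with its exceptional curve, and Proposition~\ref{prop:toricfolded} applies. Otherwise it suffices to find a $(-1)$--curve $E$ with $E\cdot\Cc\leq1$. Indeed, contracting $E$ keeps $\Cc$ smooth, and we can apply Lemma~\ref{lem:blowup}. We find $E$ using the cone and contraction theorems~\cite{KM}.

Suppose that $\Cc^2\geq0$, so that $\Cc$ is nef. Since $b_2(X)\geq3$, every $K$--negative extremal ray is spanned by a $(-1)$--curve. If all of these had $E\cdot\Cc\geq2$, then $2K+\Cc$ would be nef. But $(2K+\Cc)\cdot\Cc=-4-\Cc^2<0$.

Suppose that $\Cc^2=-k\leq-2$. Contract $\Cc$ to obtain a projective surface $X'$ with one quotient singularity and Picard number at least two. Its canonical class pulls back to $K'=K+(1-2/k)\Cc$, which is not nef. For $k=2$ this holds because $X$ is rational. For $k\geq3$ it holds because $-K$ is effective and
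\[-K\cdot K'=-K^2-(k-2)^2/k<0.\]
So $X'$ has an extremal contraction, which is either a fibration or birational. In the first case, $\Cc$ lies in a reducible fiber of a ruling of $X$, and any $(-1)$--curve in that fiber will do. In the second case, the proper transform $E$ of the contracted curve satisfies
\[E^2+(E\cdot\Cc)^2/k<0\qquad\text{and}\qquad K\cdot E+(1-2/k)\,E\cdot\Cc<0.\]
Hence $E$ is a $(-1)$--curve. If $E\cdot\Cc\geq2$, then the first inequality gives $k>4$ and the second gives $k<4$. So $E\cdot\Cc\leq1$.
\end{proof}

\begin{proposition}\label{prop:cubic}
If $\Cc$ is a smooth curve of genus $g\geq1$ in a rational surface $X$ with $b_2(X)\leq7$, then $(X,\Cc)$ is foldable.
\end{proposition}

\begin{proof}
We may assume $b_2(X)\geq3$. We have $h^0(-K)\geq4$ and $h^0(K+\Cc)=g\geq1$. If $K\cdot\Cc\geq0$, then $h^0(-K|_\Cc)\leq1$, so $h^0(-K-\Cc)\geq3$. This is impossible, since $K+\Cc$ is effective. Therefore $K\cdot\Cc<0$, so $\Cc^2>2g-2$ and the normal bundle of $\Cc$ has vanishing $H^1$. By Kodaira's stability theorem~\cite{Kod}, $\Cc$ persists in all small deformations of $X$. We may thus assume that $X$ is a del Pezzo surface, the blow-up of $\CP^2$ at $p\leq6$ general points. If $p\leq3$, then $X$ is toric, so let $p\geq4$.

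Choose the blow-down to $\CP^2$ that minimizes the degree $d$ of $\Cc$. Write $[\Cc]=dH-\sum\mu_kE_k$, with $\mu_1\geq\cdots\geq\mu_p\geq0$. Then $d\geq\mu_1+\mu_2+\mu_3$, since otherwise a quadratic transformation would lower $d$.

Form a toric surface $X_0$ by blowing up the three fixed points of $\CP^2$, and then $p-3$ pairwise non-adjacent vertices of the resulting hexagon. Its invariant curves have classes of the form
\[E_i,\qquad E_k,\qquad E_i-E_k,\qquad H-E_i-E_j,\qquad H-E_i-E_j-E_k,\]
with $i\neq j$ and $i,j\leq3<k$. So $L=dH-\sum\mu_kE_k$ is nef on $X_0$. It is therefore base-point free, has a smooth member $\Cc_0$, and has no higher cohomology. On $X$ it has no higher cohomology either, by the vanishing for the normal bundle.

Both $X$ and $X_0$ occur in the family of all ordered $p$--fold blow-ups of $\CP^2$, whose base is smooth and irreducible. Over the Zariski open set where $L$ has no higher cohomology, the systems $|L|$ form a projective bundle. The smooth members form a Zariski open subset of it, which is connected. By Ehresmann's theorem $(X,\Cc)\cong(X_0,\Cc_0)$, and Proposition~\ref{prop:toricfolded} applies.
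\end{proof}

\begin{theorem}\label{thm:rational}
Let $\Cc$ be a smooth curve of genus $g$ in a rational surface $X$. Suppose that
\begin{enumerate}
\item $g=0$ and $b_2(X)\leq 10$, or
\item $b_2(X)\leq 7$, or
\item $(X,\Cc)$ is obtained, by blowing up points and taking proper transforms, from a pair as in (1) or (2) or from a smooth curve in a toric surface.
\end{enumerate}
Then the conclusion of Theorem~\ref{thm:main} holds for some toric multisection of $X$.
\end{theorem}

\begin{proof}
The pair is foldable by Propositions~\ref{prop:toricfolded}, \ref{prop:genuszero}, and~\ref{prop:cubic} and Lemma~\ref{lem:blowup}. The number of holes is $g$, by the Euler characteristic. Now apply Theorem~\ref{thm:folded}.
\end{proof}

\section{Algebraic topology of efficient spheres}
\label{sec:algtop}

In this section we restrict the homology class of a sphere in efficient bridge position. The idea is to associate to the sphere a planar polygon whose winding numbers about certain lattice points must vanish.

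Let $\Mm$ be any toric multisection of $X$. By~\cite[Theorem~5.1]{IKLM} and its proof, $\Mm$ is the lift of a star under the orbit map of an effective torus action, whose orbit space is an $n$--gon. Write $\Sigma=\R^2/\Z^2$, let $\alpha_i\in\Z^2$ be the class of a meridian of $H_i$, and put $\ell_i(x)=\det(\alpha_i,x)$. Orient the core of $H_i$ so that a loop $x\in\Z^2$ is homologous to $\ell_i(x)$ times the core. Orient the sphere $D_i$ over the $i^{\text{th}}$ edge so that its half in $Z_i$ has this core as its boundary.

We use two known facts. First, the $D_i$ generate $H_2(X)$, the relations among them are exactly $\sum\ell_i(x)D_i=0$ for $x\in\Z^2$, and $\sum D_i$ is characteristic~\cite{DJ}. Second, let $\beta=\sum a_iD_i$ with all $a_i$ odd. Let $P_\beta$ be the closed polygonal path whose successive vertices are the points $\{\ell_i=a_i/2\}\cap\{\ell_{i+1}=a_{i+1}/2\}$. Then
\begin{equation}\label{eq:index}
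\sum_{x\in\Z^2}\operatorname{wind}(P_\beta,x)=\pm\frac{\beta^2-\sigma(X)}{8}.
\end{equation}
Indeed, $(\beta^2-\sigma(X))/8$ is the index of the spin$^c$ Dirac operator with determinant class $\beta$, and the winding numbers are, up to an overall sign, the multiplicities of the weights in the equivariant index. This is due to Karshon and Tolman for toric varieties~\cite{KT}, and to Masuda in the generality needed here~\cite{Mas}; see also~\cite[Theorem~11.1]{HM}.

\begin{theorem}\label{thm:obstruction}
Let $\Kk$ be a sphere in efficient bridge position with respect to a toric multisection of $X$. If $[\Kk]=2\beta$ with $\beta$ characteristic, then $\beta^2=\sigma(X)$.
\end{theorem}

\begin{proof}
By~\eqref{eq:admissible} we have $b=1$. Let $z=0$ and $w$ be the two bridge points. Let $\mu_i\subset\Sigma\setminus\{z,w\}$ bound a meridian disk of $H_i$ that misses $\Tt_i$. The curve $\mu_i$ is unique up to isotopy in $\Sigma\setminus\{z,w\}$. This is because the exterior of $\Tt_i$ is a compression body obtained from $(\text{annulus})\times I$ by attaching one 1--handle, and the cocore is its only non-separating compressing disk. Since $\Tt_i\cup\Tt_{i+1}$ is unknotted, its 1--bridge splitting is standard~\cite{HS}. So $\mu_i$ and $\mu_{i+1}$ have representatives in $\Sigma\setminus\{z,w\}$ that meet transversely in one point.

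We first compute $[\Kk]$. Choose a path $\gamma$ in $\Sigma$ from $z$ to $w$. Let $k_i$ be its algebraic intersection number with $\mu_i$, signed so that a loop $x$ would give $\ell_i(x)$. Orient $\Tt_i$ from $z$ to $w$. Then $\gamma-\Tt_i$ is homologous in $H_i$ to $k_i$ times the core. The patch in $Z_i$ has boundary $(\gamma-\Tt_i)-(\gamma-\Tt_{i+1})$, up to a sign independent of $i$. Since the sectors are contractible, it follows that
\[[\Kk]=\pm\sum_i k_iD_i.\]
Orient $\Kk$ so that the sign is positive, and write $\beta=\sum a_iD_i$ with all $a_i$ odd. Changing $\gamma$ by a loop $x$ changes $k_i$ by $\ell_i(x)$. We may therefore choose $\gamma$ so that $k_i=2a_i$ for all $i$.

Let $\mathcal G$ be the identity component of the group of diffeomorphisms of $\Sigma$ that fix $z$. It consists of those that act trivially on homology, and it is contractible~\cite{EE}. Let $\mu_i^0$ be the straight circle $\{\ell_i\in\frac12+\Z\}$. Two curves meeting once cut $\Sigma$ into a disk, so some $\Phi_i\in\mathcal G$ takes the above representatives of $\mu_i$ and $\mu_{i+1}$ to $\mu_i^0$ and $\mu_{i+1}^0$.

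We claim that $\Phi_{i-1}$ and $\Phi_i$ are joined by a path in $\mathcal G$ along which the image of $w$ avoids $\mu_i^0$. The curves $\Phi_{i-1}^{-1}(\mu_i^0)$ and $\Phi_i^{-1}(\mu_i^0)$ are isotopic in $\Sigma\setminus\{z,w\}$. So, after precomposing $\Phi_{i-1}$ with an isotopy that fixes $z$ and $w$, the two maps differ by an element of $\mathcal G$ that preserves $\mu_i^0$. Through such elements, it is isotopic to a product of Dehn twists on the two sides of $\mu_i^0$. The exponents sum to zero, since the action on homology is trivial, so the twists are undone by rotating $\mu_i^0$ along itself. This proves the claim.

These $n$ paths form a loop $\Phi^t$ in $\mathcal G$. Lift each path $\Phi^t(\gamma)$ to $\R^2$, starting at the origin. The endpoints of the lifts trace a loop $\Gamma$ in $\R^2\setminus\Z^2$, which is null-homotopic there because $\mathcal G$ is contractible. Along the $i^{\text{th}}$ path, $\Phi^t(\gamma)$ has intersection number $k_i=2a_i$ with $\mu_i^0$. So the $i^{\text{th}}$ part of $\Gamma$ lies in the strip
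\[\left\{|\ell_i-2a_i|<\tfrac12\right\}.\]
The strips are convex, so $\Gamma$ is homotopic within their union to the polygon $4P_\beta$. As the $a_i$ are odd, no point of $4\Z^2$ lies in any strip. Hence
\[\operatorname{wind}(P_\beta,x)=\operatorname{wind}(\Gamma,4x)=0\qquad\text{for all $x\in\Z^2$},\]
and~\eqref{eq:index} gives $\beta^2=\sigma(X)$.
\end{proof}

We apply this to the classical Coble surfaces.

\begin{corollary}\label{coro:coble}
Let $X$ be the blow-up of $\CP^2$ at the ten nodes of a rational nodal sextic, and let $\Cc$ be the proper transform of the sextic. Then $\Cc$ has genus zero and $b_2(X)=11$, but $\Cc$ has no efficient bridge position with respect to any toric multisection of $X$.
\end{corollary}

\begin{proof}
The curve $\Cc$ is a smooth sphere in the class $6H-2\sum E_k=-2K$. The class $-K$ is characteristic, but $K^2=-1$ and $\sigma(X)=-9$. Now apply Theorem~\ref{thm:obstruction}.
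\end{proof}

\begin{thebibliography}{IKLM22}

\bibitem[AE24]{AE} R.~Aranda and C.~Engelhardt, \emph{Bridge multisections of knotted surfaces in $S^4$}, arXiv:2410.01921.

\bibitem[CL18]{CL} R.~Cr\'etois and L.~Lang, \emph{The vanishing cycles of curves in toric surfaces I}, Compos. Math. \textbf{154} (2018).

\bibitem[DJ91]{DJ} M.~Davis and T.~Januszkiewicz, \emph{Convex polytopes, Coxeter orbifolds and torus actions}, Duke Math. J. \textbf{62} (1991).

\bibitem[EE69]{EE} C.~Earle and J.~Eells, \emph{A fibre bundle description of Teichm\"uller theory}, J. Differential Geom. \textbf{3} (1969).

\bibitem[Ful93]{Ful} W.~Fulton, \emph{Introduction to toric varieties}, Princeton University Press, 1993.

\bibitem[FW26]{FW} S.~Fushida-Hardy and L.~Wakelin, \emph{Constructing Lagrangian surfaces in all symplectic toric 4--manifolds from multi-grid diagrams}, arXiv:2610.42076.

\bibitem[GK16]{GK} D.~Gay and R.~Kirby, \emph{Trisecting 4--manifolds}, Geom. Topol. \textbf{20} (2016).

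\bibitem[HM03]{HM} A.~Hattori and M.~Masuda, \emph{Theory of multi-fans}, Osaka J. Math. \textbf{40} (2003).

\bibitem[HS98]{HS} C.~Hayashi and K.~Shimokawa, \emph{Heegaard splittings of the trivial knot}, J. Knot Theory Ramifications \textbf{7} (1998).

\bibitem[IKLM22]{IKLM} G.~Islambouli, H.~Karimi, P.~Lambert-Cole, and J.~Meier, \emph{Toric multisections and curves in rational surfaces}, arXiv:2206.04161.

\bibitem[IN24]{IN} G.~Islambouli and P.~Naylor, \emph{Multisections of 4--manifolds}, Trans. Amer. Math. Soc. \textbf{377} (2024).

\bibitem[KT93]{KT} Y.~Karshon and S.~Tolman, \emph{The moment map and line bundles over presymplectic toric manifolds}, J. Differential Geom. \textbf{38} (1993).

\bibitem[KO06]{KO} R.~Kenyon and A.~Okounkov, \emph{Planar dimers and Harnack curves}, Duke Math. J. \textbf{131} (2006).

\bibitem[Kod63]{Kod} K.~Kodaira, \emph{On stability of compact submanifolds of complex manifolds}, Amer. J. Math. \textbf{85} (1963).

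\bibitem[KM98]{KM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[LM18]{LM} P.~Lambert-Cole and J.~Meier, \emph{Bridge trisections in rational surfaces}, arXiv:1810.10450.

\bibitem[Mas99]{Mas} M.~Masuda, \emph{Unitary toric manifolds, multi-fans and equivariant index}, Tohoku Math. J. \textbf{51} (1999).

\bibitem[MZ17]{MZ17} J.~Meier and A.~Zupan, \emph{Bridge trisections of knotted surfaces in $S^4$}, Trans. Amer. Math. Soc. \textbf{369} (2017).

\bibitem[MZ18]{MZ18} J.~Meier and A.~Zupan, \emph{Bridge trisections of knotted surfaces in 4--manifolds}, Proc. Natl. Acad. Sci. USA \textbf{115} (2018).

\bibitem[Mik00]{Mik} G.~Mikhalkin, \emph{Real algebraic curves, the moment map and amoebas}, Ann. of Math. (2) \textbf{151} (2000).

\bibitem[MR01]{MR} G.~Mikhalkin and H.~Rullg{\aa}rd, \emph{Amoebas of maximal area}, Internat. Math. Res. Notices (2001), no.~9.

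\bibitem[Ola17]{Ola} J.~A. Olarte, \emph{The moduli space of Harnack curves in toric surfaces}, arXiv:1706.02399.

\bibitem[Zup22]{Zup} A.~Zupan, \emph{Hexagonal lattice diagrams for complex curves in $\CP^2$}, arXiv:2209.04274.

\end{thebibliography}

\end{document}
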